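\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hh}{\mathbf{h}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Prime factors of the Ramanujan tau function]
{The greatest prime factor of odd values of the Ramanujan tau function}
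\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $P(m)$ for the greatest prime factor of $m$. We prove the effective bound
\[
P(\tau(n)) \; \ge \; \left(\tfrac{2}{5}-o(1)\right) \log\log n
\]
for all $n$ with $\tau(n)$ odd, and more generally for all powerful $n$, provided that
$\tau(p)\ne 0$ for the primes $p \mid n$. The previous bound, due to Bennett, Gherga,
Patel and Siksek, has order $\log\log\log n/\log\log\log\log n$. If every prime factor of $n$
occurs to at least the fifth power, we show that $P(\tau(n))/\log\log n$ tends to infinity.
The proofs combine a uniform version of Stewart's theorem on Lucas sequences, an
interpolation determinant estimated at many places at once, and a cohomological lower bound for the class
numbers of certain fields of degree $11$.
\end{abstract}
\maketitle

\section{Introduction}

Ramanujan's function $\tau(n)$ is the $n$-th coefficient of the normalized cusp form of
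weight $12$ and level $1$,
\[
\sum_{n\ge 1} \tau(n) q^n \; = \; q\prod_{n \ge 1}(1-q^n)^{24}.
\]
By work of Mordell \cite{Mor}, it is multiplicative and satisfies
\begin{equation}\label{eqn:hecke}
\tau(p^{e})=\tau(p)\tau(p^{e-1})-p^{11}\tau(p^{e-2}) \qquad (p \text{ prime},\ e \ge 2),
\end{equation}
and by work of Deligne \cite{Del} we have $|\tau(p)| \le 2p^{11/2}$. Lower bounds are much harder
to come by, and even Lehmer's conjecture \cite{Leh} that $\tau(n)\ne 0$ is open. More can be said about
the odd values of $\tau$, which are exactly the values at odd squares. For these, Murty, Murty and Shorey
\cite{MMS} showed that $|\tau(n)|>(\log n)^c$ with an effective constant $c>0$.

Let $P(m)$ denote the greatest prime factor of a non-zero integer $m$, with $P(\pm 1)=1$, and let
$\log_k$ denote the $k$-fold iterated logarithm. An integer $n$ is \emph{$k$-full} if $p^k \mid n$
for every prime $p \mid n$, and \emph{powerful} if it is $2$-full. Bennett, Gherga, Patel and Siksek
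\cite{BGPS} proved that
\begin{equation}\label{eqn:old}
P(\tau(n)) \; \gg \; \frac{\log_3 n}{\log_4 n}
\end{equation}
for large powerful $n$ having no prime factor $p$ with $\tau(p)=0$. They deduced this from the first of
their two estimates
\begin{equation}\label{eqn:oldpp}
P(\tau(p^e)) \; \gg \; \frac{\log_2 (p^e)}{\log_3 (p^e)}, \qquad
P(\tau(p^e)) \; \gg_e \; \log_2 p \qquad (e \ge 2,\ \tau(p)\ne 0).
\end{equation}
Bilu, Gun and Naik \cite{BGN} extended the second estimate to other eigenforms, with a constant that depends on $e$ only
through the least divisor $\ge 3$ of $e+1$. Far stronger bounds are known for almost all $p$ (see \cite{BGN, GN, LS}), but
we know of no improvement to \eqref{eqn:old} that holds for every $n$.

In this paper we improve \eqref{eqn:old} by more than an exponential.

\begin{thm}\label{thm:odd}
For each $\epsilon>0$ there is an effectively computable $n_0(\epsilon)$ with the following property. If
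$n \ge n_0(\epsilon)$, if $\tau(n)$ is odd, and if $\tau(p)\ne 0$ for all primes $p \mid n$, then
\[
P(\tau(n)) \; > \; \left(\frac{2}{5}-\epsilon\right) \log\log n .
\]
\end{thm}

This is a special case of the next statement.

\begin{thm}\label{thm:powerful}
There are effectively computable positive constants $n_1$, $\kappa_1$, $\kappa_2$ such that the following holds.
Let $n \ge n_1$, and suppose $\tau(p) \ne 0$ for all primes $p \mid n$. If $n$ is powerful, then
\begin{equation}\label{eqn:new}
P(\tau(n)) \; \ge \; \left(\frac25-\kappa_1 \cdot \frac{\log_4 n}{\log_3 n}\right)\log_2 n.
\end{equation}
If $n$ is $5$-full, then
\begin{equation}\label{eqn:new5}
P(\tau(n)) \; \ge \; \kappa_2 \cdot \frac{\log_2 n \, \log_3 n}{\log_4 n}.
\end{equation}
\end{thm}

Theorem~\ref{thm:powerful} is new already for $n=p^e$. There it removes the denominator from the first estimate in
\eqref{eqn:oldpp} and the dependence on $e$ from the second. For $n=p^e$ with $e\ge 5$ fixed, an inequality of the shape
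\eqref{eqn:new5}, with a constant depending on $e$, follows from work of Gy\H{o}ry and Yu \cite{GY}.

As observed in \cite{BGPS}, if $\tau(p)=0$ then $\tau(p^{2k})=\pm p^{11k}$ for all $k$. To drop the hypothesis on the primes dividing $n$
would therefore be to prove Lehmer's conjecture. The hypothesis can be dropped if we replace $n$ by the product $\Rad(n)$ of its
prime factors.

\begin{cor}\label{cor:rad}
For powerful $n$ with $\tau(n)\ne 0$, and in particular for all $n$ with $\tau(n)$ odd, we have
$P(\tau(n)) \ge (2/5-o(1))\log\log \Rad(n)$ as $\Rad(n) \to \infty$.
\end{cor}

A logarithm is lost in \eqref{eqn:old} because only the largest prime power dividing $n$ is used. We bound instead the
product of all the prime powers that could divide $n$. Put
\[
\Sigma_k(B)=\sum \log (p^e),
\]
where the sum is over all primes $p$ and integers $e\ge k$ with $\tau(p)\ne 0$ and $P(\tau(p^e))\le B$.

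\begin{thm}\label{thm:main}
There are effectively computable constants $c$ and $B_0$ such that, for $B \ge B_0$,
\[
\Sigma_2(B) \le \exp\left(\frac{5}{2}B+c\cdot \frac{B\log\log B}{\log B}\right), \qquad
\Sigma_5(B) \le \exp\left(c\cdot \frac{B\log\log B}{\log B}\right).
\]
\end{thm}

To handle large exponents we need the following.

\begin{thm}\label{thm:stewart}
There is an effectively computable $m_0$ such that
\[
P(\tau(p^{m-1})) \; > \; m\exp\left((\log m)^{1/7}\right)
\]
for all $m \ge m_0$ and all primes $p$ with $\tau(p) \ne 0$.
\end{thm}

The point of Theorem~\ref{thm:stewart} is that $m_0$ does not depend on $p$. Stewart's theorem \cite{St13} gives a larger
lower bound. However, even in the form due to Bilu, Gun and Hong \cite{BGH}, it requires $m$ to be large in terms of the discriminant of
$\Q(\sqrt{\tau(p)^2-4p^{11}})$. We use Stewart's device of inserting redundant terms into a $q$-adic linear form in logarithms,
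but we take these terms from an auxiliary field of growing degree.

The constant $2/5$ comes from the exponents $e=2,3,4$, which lead to equations $y^2-ax^{11}=k$. In \cite{BGPS}, these exponents are treated by a
theorem of Bugeaud \cite{Bug00}, whose explicit form (quoted in \cite{BGN}) gives the constant $1/308-\epsilon$ for $n=p^2$. We need a height bound that is
linear in the regulator of a group of $T$-units, and that contains no factor of size $t^t$, where $t=\#T$. For cubic Thue--Mahler equations, Pasten \cite{PaTM} obtained
a bound that is essentially linear in the regulator, but it has a factor $(ct)^{2t}$. We prove the bound we need directly, drawing on several known ideas.
\begin{itemize}
\item Approximate roots of a unit are found by the box principle, as in Bombieri \cite{Bom}.
\item The factor $t^t$ is avoided by forcing these roots to be close to $1$, in the spirit of Matveev \cite{Mat}.
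\item We use an interpolation determinant in the style of Laurent \cite{Lau}, and estimate it at several places at once, as in Bugeaud \cite{Bug02}.
A determinant of the same shape in many variables, with a similar non-vanishing argument, appears in Pasten's work \cite{PaABC} on the
$abc$ conjecture, which builds on that of Zhang \cite{Zh}.
\end{itemize}
Finally, many different unit equations may arise from one quadratic field $\Q(\sqrt{k})$. We show that when this happens their regulators are
correspondingly small, so that nothing is lost in summing over them.

\medskip

The plan of the paper is as follows. Sections~\ref{sec:prelim} and~\ref{sec:lucas} collect standard facts about heights, units and
Lucas sequences. Theorem~\ref{thm:stewart} is proved in Section~\ref{sec:stewart}. We construct the determinant in Section~\ref{sec:det}, and
derive the height bound from it in Section~\ref{sec:units}. Section~\ref{sec:eleven} treats the equations $y^2-ax^{11}=k$, and
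Section~\ref{sec:large} treats the exponents $e\ge 5$. We prove Theorem~\ref{thm:main} and its consequences in Section~\ref{sec:proofs}, and
indicate in Section~\ref{sec:remarks} what remains open.

\section{Heights and units}\label{sec:prelim}

From now on, all implied constants are absolute and effective, and ``large'' means larger than an absolute effective constant.
We write $\log^+ x=\max\{0,\log x\}$ and $\log^* x=\max\{1,\log x\}$. The letter $B$ denotes a large real number, and
\[
S=\{q \le B \; : \; q \text{ prime}\}, \qquad s=\#S, \qquad W=\frac{B\log\log B}{\log B}.
\]
Thus $s \log\log B \ll W$.

Let $N$ be a number field of degree $D$. We write $S_N$ for the set of places of $N$ that are infinite or lie above a prime in $S$.
For a place $v$ of $N$, let $|\cdot|_v$ extend one of the usual absolute values of $\Q$, and put $n_v=[N_v:\Q_v]/D$. The height
of $\xi \in N^*$ is
\[
h(\xi)=\sum_v n_v\log^+|\xi|_v=\frac12\sum_v n_v \bigl| \log|\xi|_v \bigr|.
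\]
It extends to a norm on $\Gamma\otimes\R$ for every finitely generated subgroup $\Gamma\subset N^*$. If $\xi$ is not a root of unity, then
by Voutier \cite{Vou} (see \cite[Lemma 4.2]{BGH}),
\begin{equation}\label{eqn:voutier}
h(\xi) \; \ge \; \frac{1}{4D(\log^* D)^3}.
\end{equation}
For $\xi \ne 1$ we measure closeness to $1$ by $\ell_v(\xi)=\log^+ (1/|\xi-1|_v)$. Then
\begin{equation}\label{eqn:liouville}
\sum_v n_v\ell_v(\xi)=h(\xi-1), \qquad |h(\xi-1)-h(\xi)|\le \log 2.
\end{equation}

Let $L$ be a number field of degree $d$, and let $T$ be a set of $t \ge 2$ places of $L$ containing the infinite ones. The map
\[
\Log \eta=\bigl([L_w:\Q_w]\log|\eta|_w\bigr)_{w\in T}
\]
sends the $T$-units onto a lattice in the hyperplane $\cH\subset\R^T$ on which the coordinates sum to zero. We measure volume in $\cH$ by
omitting one coordinate, so that the covolume of this lattice is the $T$-regulator $R_T$. Let $\hh_L$ and $R_L$ be the class number and regulator of $L$. Let
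$\hh_T$ be the order of the $T$-class group, which is the quotient of the class group by the classes of the prime ideals in $T$. We have
(see \cite[Chapter 1]{EG})
\begin{equation}\label{eqn:reg}
\hh_T R_T=\hh_L R_L\prod_{\fp\in T}\log \Norm(\fp), \qquad
1 \ll R_L \le \hh_L R_L \le |\Disc L|^{1/2}(\log^*|\Disc L|)^{d-1}.
\end{equation}
We count solutions with the following result from \cite{Ev}.

\begin{thm}[Evertse]\label{thm:evertse}
There are at most $3\cdot 7^{d+2t}$ elements $u \in L$ such that both $u$ and $1-u$ are $T$-units.
\end{thm}

\section{Lucas sequences}\label{sec:lucas}

We recall the setting of \cite[Sections 3 and 4]{BGPS}. Let $p$ be a prime with $\tau(p)\ne 0$, and put $r=\ord_p(\tau(p))$. Deligne's bound and the values
$\tau(2)=-24$, $\tau(3)=252$ show that $r \le 5$. Let $\alpha$, $\beta$ be the roots of
$X^2-p^{-r}\tau(p)X+p^{11-2r}$, which are non-real complex conjugates. Put
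\[
x=\alpha\beta=p^{11-2r}, \qquad y=(\alpha+\beta)^2, \qquad z=\alpha/\beta, \qquad U_m=\frac{\alpha^m-\beta^m}{\alpha-\beta}.
\]
Then $x$ and $y$ are coprime positive integers, and $z$ has minimal polynomial $xX^2-(y-2x)X+x$. So $z$ is a quadratic number of norm $1$, with
$h(z)=\log|\beta|\ge \frac12\log 2$. In particular $z$ is not a root of unity, and the integers $U_m$ with $m \ge 1$ are non-zero. We have
$U_k \mid U_m$ whenever $k \mid m$, and \eqref{eqn:hecke} gives
\begin{equation}\label{eqn:taulucas}
\tau(p^{m-1})=p^{r(m-1)}U_m.
\end{equation}
Let $\zeta_m=\exp(2\pi i/m)$. Since $(\alpha-\zeta_m^j\beta)(\alpha-\zeta_m^{-j}\beta)=y-(2+\zeta_m^j+\zeta_m^{-j})x$, we have
\begin{equation}\label{eqn:factor}
U_m^2=\prod_{j=1}^{m-1}(y-\lambda_j x), \qquad \lambda_j=2+\zeta_m^j+\zeta_m^{-j}.
\end{equation}
For $m\ge 3$ put $\Psi_m=\beta^{\phi(m)}\Phi_m(z)$, where $\Phi_m$ is the $m$-th cyclotomic polynomial. This is a rational integer dividing $U_m$,
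and it equals $U_m$ when $m$ is prime.

\begin{lem}\label{lem:psi}
Let $m\ge 7$. If $q$ is prime and $q^a \,\|\, \Psi_m$ with $a \ge 1$, then $q\equiv\pm1 \pmod m$ or $q^a \mid m$. If $m$ is large, then
$\log|\Psi_m| \ge \frac12\phi(m)h(z)$.
\end{lem}
\begin{proof}
The first assertion is classical; see \cite[Lemma 4.10]{BGPS}. The second goes back to Schinzel. By \cite[Proposition 8.1]{BGH}, we have
$\log|\Phi_m(z)|\ge -10^{16}\sigma_0(m)\, h(z)\log m$, where $\sigma_0(m)$ is the number of divisors of $m$. It remains to note that
$\log|\Psi_m|=\phi(m)h(z)+\log|\Phi_m(z)|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:stewart}}\label{sec:stewart}

We use the main theorem of Yu \cite{Yu}, as simplified in \cite[Lemma 3.1]{St13} and \cite[Theorem 3.1]{BGH}.

\begin{thm}[Yu]\label{thm:yu}
Let $E$ be a number field of degree $d$, and let $\fq$ be an unramified prime ideal of $E$ above a prime $q\ge 5$. Let $\alpha_0$ generate the group of roots of
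unity of $2$-power order in $E$. Let $\alpha_1,\dots,\alpha_k\in E$ be multiplicatively independent $\fq$-adic units such that
$\alpha_0,\dots,\alpha_k$ are independent in $E^*/E^{*2}$. Let $g$ be the order of the group generated by $\alpha_0,\dots,\alpha_k$ modulo $\fq$. Then,
for integers $b_1,\dots,b_k$ not all zero,
\[
\ord_\fq(\alpha_1^{b_1}\cdots\alpha_k^{b_k}-1)\le 10^5 d^{k+2}(\log^* d)^3\, 30^k k^{5/2}(\log^* k)\,
h(\alpha_1)\cdots h(\alpha_k)\,\Omega\,\log^*\max_i|b_i|,
\]
where $\Omega=\max\{2g\,(k/\log\Norm(\fq))^k,\ e^k\log\Norm(\fq)\}$.
\end{thm}

\begin{prop}\label{prop:ord}
Let $z$ be a quadratic number of norm $1$ that is not a root of unity. Let $q$ be a large prime, unramified in $\Q(z)$, and let $\fq$ be a prime ideal of
$\Q(z)$ above $q$. Then, for $1\le m\le q+1$,
\[
\ord_\fq(z^m-1) \; \le \; q\exp\left(-4(\log q)^{1/7}\right)h(z).
\]
\end{prop}
\begin{proof}
If $q$ splits, then \cite[Theorem 1.4]{BGH} gives the stronger bound
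\[
\ord_\fq(z^m-1)\le q\exp(-0.001\log q/\log\log q)\,h(z)\log^* m
\]
for all $q$ above an absolute constant. So suppose $q$ is inert. Embed $\Q(z)$ in the unramified quadratic extension $F$ of $\Q_q$. Write
$\xi\mapsto\overline{\xi}$ for the non-trivial automorphism of $F/\Q_q$, so that $z\overline{z}=1$. Put
\[
\Lambda=\log q,\qquad n=\lceil \Lambda^{1/2}\rceil, \qquad k=\lfloor \Lambda^{1/7}\rfloor .
\]

We first construct the auxiliary field. Let $\nu$ be a quadratic non-residue modulo $q$. By the box principle there is a non-zero $f\in\Z[X]$ of degree $<n$, with
coefficients at most $q^{1/n}\le e^n$ in absolute value, such that $f(\nu)\equiv 0\pmod q$. This $f$ is non-zero modulo $q$. Let $a$ be the multiplicity of
$\nu$ as a root of $f$ modulo $q$, so that $1 \le a<n<q$. Then $f_1=f^{(a-1)}/(a-1)! \in \Z[X]$ has $\nu$ as a simple root modulo $q$, and its coefficients are at most $(2e)^n$ in absolute value.
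By Hensel's lemma, $f_1$ has a root $\vartheta\in\Z_q$ with $\vartheta\equiv\nu \pmod q$. Let $\theta \in F$ be a square root of $\vartheta$. Then
$\overline{\theta}=-\theta$.

Put $E=\Q(z,\theta)\subset F$ and $d=[E:\Q]$. The field $E$ is stable under $\xi \mapsto \overline{\xi}$. The inclusion $E \subset F$ determines an unramified prime ideal of $E$ of norm $q^2$, which
we again call $\fq$. The quantity $[\Q(\vartheta):\Q]\,h(\vartheta)$ is at most the logarithmic Mahler measure of $f_1$, and so
\[
d\le 4[\Q(\vartheta):\Q]\le 4n, \qquad d\,h(\theta)\ll n .
\]
Let $w\le 2d^2$ be the number of roots of unity in $E$. By \eqref{eqn:voutier}, every other element of $E^*$ has height at least $1/\Lambda$. Comparing volumes, we see that
if $\Gamma \subset E^*$ is finitely generated of rank at most $k$, then
\begin{equation}\label{eqn:count}
\#\{\xi\in\Gamma \; : \; h(\xi)\le X\} \; \le \; w\,(1+2\Lambda X)^k \qquad (X>0).
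\end{equation}

Next we choose the $\alpha_i$. Let $J=\lceil\Lambda^{3k}\rceil$, and put $\theta_j=(j+\theta)/(j-\theta)$ for $1\le j\le J$. These numbers are distinct, satisfy
$\theta_j\overline{\theta_j}=1$, and have height at most $H=h(\theta)+\log (2J)$. Note that
\begin{equation}\label{eqn:H}
H\ll n, \qquad dH\ll nk\log\Lambda .
\end{equation}
Thus $w(1+2\Lambda H)^k<J$, and by \eqref{eqn:count} the $\theta_j$ generate a group of rank greater than $k$. Choose $k-1$ of them that are, together with $z$,
multiplicatively independent. Let $\Gamma_0$ consist of the elements of $E^*$ having a positive power in the group generated by these $k-1$ numbers. Define $\Gamma$ in the same way,
with $z$ adjoined. Both groups are finitely generated, and $\Gamma/\Gamma_0 \cong \Z$.

By a lemma of Mahler \cite[Chapter V, Lemma 8]{Cas}, $\Gamma_0$ has a basis $\alpha_1,\dots,\alpha_{k-1}$ modulo torsion with $h(\alpha_i)\le kH$. For a suitable
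$\alpha_k$ generating $\Gamma/\Gamma_0$, we then have
\[
z=\zeta\,\alpha_1^{b_1}\cdots\alpha_{k-1}^{b_{k-1}}\alpha_k^{b}, \qquad \zeta^w=1, \qquad 0\le b_i<b.
\]
It follows that $h(\alpha_k)\le h(z)/b+k^2H$. The $b$ elements $\alpha_k^j\prod_{i<k}\alpha_i^{\lfloor jb_i/b\rfloor}$ with $0\le j<b$ are distinct, and have height at most
$h(z)+k^2H$. Since $h(z)\gg1$, inequality \eqref{eqn:count} gives $\log b\ll \Lambda h(z)$. Also $k^2H \ll \Lambda$ and $\log(wm) \ll \Lambda$. Hence
\begin{equation}\label{eqn:alphak}
h(\alpha_k)\log^*(wmb) \; \ll \; \Lambda^2 h(z).
\end{equation}

We check the hypotheses of Theorem~\ref{thm:yu}. Suppose $\alpha_0^{e_0}\cdots\alpha_k^{e_k}=\xi^2$ with $\xi\in E^*$. Then $\xi\in\Gamma$, so $e_1,\dots,e_k$ are even.
Hence $\alpha_0^{e_0}$ is a square in $E$, and $e_0$ is even too. For every $\xi\in\Gamma$, the product $\xi\overline{\xi}$ is a root of unity in $E$. So $\xi$ is a
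$\fq$-adic unit, and $\xi^{w(q+1)}\equiv (\xi\overline{\xi})^w = 1\pmod\fq$. Therefore $g\le w(q+1)$. As $(e\Lambda)^k \le q$, we get $\Omega\ll \Lambda q\,(k/\Lambda)^k$.

Now apply Theorem~\ref{thm:yu} to $z^{wm}$, and use \eqref{eqn:alphak}. This yields
\[
\ord_\fq(z^m-1)\le\ord_\fq(z^{wm}-1)\le\Lambda^{O(1)}\left(\frac{30\,d\,k^2H}{\Lambda}\right)^{k-1}q\,h(z).
\]
By \eqref{eqn:H}, the fraction is $O(\Lambda^{-1/14}\log\Lambda)$, and so is less than $e^{-5}$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stewart}]
Put $Y=\exp((\log m)^{1/7})$. Suppose that $m$ is large and $P(\tau(p^{m-1}))\le mY$. Then $\Psi_m$ has at most $3Y$ prime factors $q\equiv\pm1\pmod m$. Let $q$ be one
of them, and let $\fq$ be a prime ideal of $\Q(z)$ above it. As $\fq \mid \alpha^m-\beta^m$ and $\alpha$, $\beta$ are coprime, we have $\fq\nmid\alpha\beta$. If $\fq$ divided $\alpha-\beta$,
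we would have $U_m\equiv m\beta^{m-1}\not\equiv0 \pmod\fq$. So $q$ is unramified in $\Q(z)$, and $\ord_q(\Psi_m)\le\ord_\fq(z^m-1)$. Since $m-1\le q\le mY$,
Lemma~\ref{lem:psi} and Proposition~\ref{prop:ord} give
\[
\phi(m)h(z) \; \ll \; \log m+Y\cdot mY\cdot Y^{-4} h(z)\log m .
\]
This is false for large $m$, because $\phi(m)\gg m/\log m$ and $h(z)\gg 1$.
\end{proof}

\section{An interpolation determinant}\label{sec:det}

The next lemma says that a number $u$ and an approximate root $\xi$ of $u$ cannot both be very close to $1$ at the same places.

\begin{lem}\label{lem:det}
There is an effective absolute constant $c_1\ge1$ with the following property. Let $N$ be a number field and $u,\xi\in N\setminus\{0,1\}$. Let $k\ge1$ and $M\ge2$ be integers,
let $0 \le \omega\le 1/M$, and put
\[
\delta=\sum_v n_v\bigl|\log|\xi|_v-\omega\log|u|_v\bigr|.
\]
Then
\[
\sum_v n_v\min\{k\ell_v(\xi),\,\ell_v(u)\} \; \le \; \frac{4h(u)}{M}+k\,(3M\delta+c_1\log M).
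\]
\end{lem}
\begin{proof}
Put $J=3kM$. There are $3k$ integers $j \in [0,J-1]$ for which the fractional parts of $j\omega$ lie in one interval $[i/M,(i+1)/M)$. Subtracting the least of them, we obtain
$3k$ integers $j\in[0,J-1]$, each with an integer $b_j$ satisfying $|j\omega-b_j|<1/M$. Let $\cA$ be the set of all the pairs $(j,b_j)$ and $(j+1,b_j)$. For $(j,b)\in\cA$,
\[
0\le j\le J, \qquad |b|\le 3k, \qquad |j\omega-b|\le 2/M .
\]
Consider the matrix whose columns are indexed by $(j,b)\in\cA$, and whose $3k$ rows are
\[
\binom{j}{i}\quad (0\le i<2k), \qquad\qquad \binom{j}{i}\xi^ju^{-b}\quad(0\le i<k).
\]
We claim that the rows are independent. A linear relation gives polynomials $F$, $G$ with $\deg F<2k$ and $\deg G<k$, such that $F(j)+G(j)\xi^ju^{-b}=0$ on $\cA$. Comparing the columns $(j,b_j)$ and
$(j+1,b_j)$, we find that
\[
F(X+1)G(X)-\xi F(X)G(X+1)
\]
has at least $3k$ roots, and so is the zero polynomial. As $\xi\ne1$, comparison of leading coefficients shows that one of $F$, $G$ is zero. The other then has at least $3k$ roots, and
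is also zero. This proves the claim. Let $\Delta$ be a non-zero $3k\times3k$ minor.

Let $Y_v$ be the maximum of $\bigl|\log|\xi^ju^{-b}|_v\bigr|$ over $\cA$. Since
\[
\log|\xi^ju^{-b}|_v=j(\log|\xi|_v-\omega\log|u|_v)+(j\omega-b)\log|u|_v,
\]
we have
\begin{equation}\label{eqn:Y}
\sum_v n_vY_v \; \le \; 3kM\delta+4h(u)/M .
\end{equation}
For $0\le j\le J$ and $i\ge0$,
\begin{equation}\label{eqn:binom}
\binom{j}{i}\le M^i(1+1/M)^j\le e^{3k}M^i .
\end{equation}
Put $\varepsilon_v=1$ if $v$ is infinite, and $\varepsilon_v=0$ otherwise. Expanding the determinant, and using $\log ((3k)!) \ll k^2$, we get
\begin{equation}\label{eqn:trivial}
\log|\Delta|_v\le kY_v+O(\varepsilon_vk^2\log M).
\end{equation}
Write $m_v=\min\{k\ell_v(\xi),\ell_v(u)\}$. We shall show that in fact
\begin{equation}\label{eqn:gain}
\log|\Delta|_v\le -km_v+kY_v+O(\varepsilon_vk^2\log M).
\end{equation}
The lemma then follows from the product formula and \eqref{eqn:Y}.

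In view of \eqref{eqn:trivial}, we may suppose $m_v>\varepsilon_v k\log(2M)$. The first $2k$ rows span the polynomials in $j$ of degree less than $2k$. So, without changing $\Delta$, we
may replace $\xi^ju^{-b}$ in each of the last $k$ rows by
\[
\rho(j,b)=\xi^ju^{-b}-\sum_{l<k}\binom{j}{l}(\xi-1)^l=\xi^j(u^{-b}-1)+\sum_{l\ge k}\binom{j}{l}(\xi-1)^l .
\]
If $v$ is finite, then $|\xi-1|_v<1$ and $|u-1|_v<1$, so $|\rho(j,b)|_v\le e^{-m_v}$. If $v$ is infinite, then $|\xi-1|_v\le 1/(2M)$ and $|u-1|_v\le1/2$, so \eqref{eqn:binom} gives
\[
|\rho(j,b)|_v\le e^{3k/2}\cdot 3k\cdot 2^{3k}|u-1|_v+2e^{3k}M^k|\xi-1|_v^k\le M^{O(k)}e^{-m_v}.
\]
Expanding the modified determinant gives \eqref{eqn:gain}, since $Y_v\ge0$.
\end{proof}

\section{On units close to $1$}\label{sec:units}

\begin{prop}\label{prop:height}
Let $L\subseteq N$ be number fields with $D=[N:\Q]\le B$. Let $T$ be a set of $t\ge2$ places of $L$ containing the infinite ones. Let $\varphi:L^*\to N^*$ be either the inclusion, or the map
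$\eta\mapsto\eta/\sigma(\eta)$ for some embedding $\sigma:L\to N$. Let $\mu$ be a $T$-unit such that $u=\varphi(\mu)\ne1$ and
\begin{equation}\label{eqn:close}
\sum_{v\in S_N}n_v\ell_v(u) \; \ge \; h(\mu)/25 .
\end{equation}
Then
\[
h(\mu) \; \le \; R_T\cdot\exp\Bigl(O\bigl(t\log(D\log B)+D\log B+s\bigr)\Bigr).
\]
\end{prop}
\begin{proof}
We may suppose $h(\mu)>0$. Put
\[
M=\lceil1600D^2\log B\rceil, \qquad b=\frac{1}{DM}, \qquad \Theta=8\left(\frac{12t}{D}+c_1\log M\right).
\]
Note that $\Theta>2$ and $D\Theta\ll t+D\log B$.

\medskip\noindent\emph{Step 1: the places.}
The set $S_N$ has between $s$ and $2Ds$ elements. Let $V_0$ consist of the $\lceil s/(D\log B)\rceil$ places $v \in S_N$ at which $n_v\ell_v(u)$ is largest. By \eqref{eqn:close}, and since $h(u)\le 2h(\mu)$,
\begin{equation}\label{eqn:A}
A:=\sum_{v\in V_0}n_v\ell_v(u) \; \ge \; \frac{h(\mu)}{50D^2\log B} \; \ge \; \frac{32h(\mu)}{M} \; \ge \; \frac{16h(u)}{M}.
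\end{equation}
Let $V$ be obtained from $V_0$ by discarding the finite places with $\ell_v(u)=0$ and the infinite places with $\ell_v(u)<1$. For $v\in V$ put $\theta_v=\Theta\,\ell_v(u)/A$. Then
\begin{equation}\label{eqn:V}
\sum_{v\in V}n_v\ell_v(u)\ge A-1, \qquad \sum_{v\in V}[N_v:\Q_v]\,\theta_v\le D\Theta, \qquad \#V\cdot D\log B\le s+D\log B .
\end{equation}

\medskip\noindent\emph{Step 2: approximate roots.}
Fix an infinite place $w_0$ of $L$. Let $\cB\subset\cH$ be the set of points whose coordinates at all $w\ne w_0$ lie in $[0,b)$. It has volume $b^{t-1}$. Suppose that $\eta$ is a $T$-unit with $\Log\eta\in\cB-\cB$.
As $b<\log2$, it is an ordinary unit, and it follows that $h(\eta)<b$. By \eqref{eqn:voutier}, $\eta$ is a root of unity. So $\cB$ injects into the quotient of $\cH$ by the unit lattice.
In particular, $R_Tb^{1-t}\ge1$.

Let $Q$ be a positive integer, to be chosen in Step 3. Consider the $Q$ translates of $\cB$ by the points $\frac{i}{QM}\Log\mu$ with $0\le i<Q$. Some point of the quotient is covered by at least $Qb^{t-1}/R_T$ of them.
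So there is a set $I$ of at least $Qb^{t-1}/R_T$ indices, and there are $T$-units $\eta_i$ for $i\in I$, such that
\[
\Log(\eta_i/\eta_j)-\frac{i-j}{QM}\Log\mu \; \in \; \cB-\cB \qquad (i,j\in I).
\]
A point of $\cB-\cB$ has coordinates at most $b$ in absolute value, except for the one at $w_0$, which is at most $tb$. Hence, if
$\xi=\varphi(\eta_i/\eta_j)$ and $\omega=(i-j)/(QM)$, the numbers $e_v=\log|\xi|_v-\omega\log|u|_v$ satisfy
\begin{equation}\label{eqn:ev}
|e_v|\le2b\ \ (v\text{ finite}), \qquad |e_v|\le2tb\ \ (v \text{ infinite}), \qquad \sum_vn_v|e_v|\le4tb .
\end{equation}

\medskip\noindent\emph{Step 3: closeness to $1$.}
Fix $i_0\in I$, and put $\xi_i=\varphi(\eta_i/\eta_{i_0})$. For each $v\in V$ we partition $I$ into cells, in such a way that $|\xi_i/\xi_j-1|_v\le e^{-\theta_v}$ whenever $i$ and $j$ share a cell.

Suppose $v$ is finite, with prime ideal $\fp$. Then $|u|_v=1$. Since $2b<(\log2)/D$, the first inequality in \eqref{eqn:ev} forces $|\xi_i|_v=1$. We sort the $\xi_i$ by their residues modulo $\fp^a$,
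where $a$ is least such that the elements of $\fp^a$ have absolute value at most $e^{-\theta_v}$. The number of cells is at most
\[
\Norm(\fp)^a\le B^D\exp([N_v:\Q_v]\,\theta_v).
\]
Suppose $v$ is infinite. Then $\bigl|\log|u|_v\bigr|\le1$, so $\bigl|\log|\xi_i|_v\bigr|\le2tb+1$. We cut the ranges of $\log|\xi_i|_v$ and of the argument of $\xi_i$ into intervals of length $e^{-\theta_v}/4$.
This gives $O(\exp(tb+2\theta_v))$ cells.

There are at most $D$ infinite places. By \eqref{eqn:V}, the common refinement of these partitions has at most $Z$ cells, where $Z\ge 1$ does not depend on $Q$ and
\[
\log Z \; \ll \; s+t+D\log B .
\]
We take $Q=\lfloor ZR_Tb^{1-t}\rfloor+1\le2ZR_Tb^{1-t}$. Then $\#I>Z$, so some cell contains two indices $i>j$. The corresponding $\xi$ and $\omega$ satisfy \eqref{eqn:ev}, and also
\[
\frac{1}{QM}\le\omega\le\frac1M, \qquad |\xi-1|_v\le e^{-\theta_v}\quad(v\in V).
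\]

\medskip\noindent\emph{Step 4: conclusion.}
Suppose that $A\ge\Theta$ and $\xi\ne1$. Let $k=\lceil A/\Theta\rceil\le2A/\Theta$. Then $k\ell_v(\xi)\ge\ell_v(u)$ for $v\in V$. Lemma~\ref{lem:det}, together with \eqref{eqn:A}, \eqref{eqn:V} and \eqref{eqn:ev}, gives
\[
A-1\le\frac{A}{4}+k\left(\frac{12t}{D}+c_1\log M\right)=\frac A4+\frac{k\Theta}{8}\le\frac A2 .
\]
This contradicts $A\ge\Theta>2$. So either $A<\Theta$ or $\xi=1$. If $\xi=1$, the last inequality in \eqref{eqn:ev} reads $2\omega h(u)\le4tb$. Then $h(u)\le2tQ$, and $A\le3tQ$ by \eqref{eqn:liouville}. In either case,
\[
h(\mu)\le MA\le M(\Theta+3t)Q\le 2M(\Theta+3t)Z\,b^{1-t}R_T .
\]
Since $\log(1/b)\ll\log(D\log B)$, the proposition follows.
\end{proof}

\noindent\textbf{Remark.} Suppose that $L=N$ and $\varphi$ is the identity. If $1-u$ is an $S_N$-unit and $h(u)\ge1$, then \eqref{eqn:close} holds by \eqref{eqn:liouville}.

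\section{The equation $y^2-ax^{11}=k$}\label{sec:eleven}

Fix $a\in\{1,2,5\}$. In this section, a \emph{solution} is a pair $(x,y)$ of coprime positive integers such that
\[
k=y^2-ax^{11} \quad \text{satisfies} \quad k\ne0 \quad\text{and}\quad P(k)\le B .
\]

\begin{prop}\label{prop:eleven}
The sum of $\log (2x)$ over all solutions is at most $\exp\left(\frac52B+O(W)\right)$.
\end{prop}

To a solution we attach
\[
K=\Q(\sqrt k), \qquad \gamma=\frac{y+\sqrt k}{y-\sqrt k}, \qquad \text{so that} \qquad \gamma+\gamma^{-1}+2=\frac{4y^2}{ax^{11}} .
\]
There are at most $2^{s+1}$ possibilities for $K$. The number $\gamma$ generates $K$, differs from $\pm1$, and determines $(x,y)$. We call the pair $(K,\gamma K^{*11})$ the \emph{class} of the solution.
We write $\cC_K$ for the set of classes that occur with a given $K$.

Let $\zeta=\zeta_{11}$, and let $w$ be an eleventh root of $\gamma$, chosen in $K$ if possible. The field $N=K(\zeta,w)$ depends only on the class. It is the splitting field of
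$(X^{11}-\gamma)(X^{11}-\gamma^{-1})$, so it is Galois over $\Q$, and its degree is at most $220$. The numbers $y\pm\sqrt k$ have product $ax^{11}$ and sum $2y$, so they have no common prime factor away from $2$ and $5$.
Hence the valuations of $\gamma$ away from $2$ and $5$ are divisible by $11$, and
\begin{equation}\label{eqn:unram}
N/K \text{ is unramified at all prime ideals not dividing } 110.
\end{equation}
Put
\[
u_0=\frac{\zeta w-1}{\zeta-w}, \qquad \text{so that} \qquad u_0-1=\frac{(\zeta+1)(w-1)}{\zeta-w}.
\]
Then $h(u_0)=h(w)+O(1)$, and $\log (2x)\ll h(u_0)+1$.

\begin{lem}\label{lem:sunit}
The quotients $(\zeta^iw-1)/(\zeta^jw-1)$ are $S_N$-units, and so are $u_0$ and $u_0-1$. Each class contains at most $\exp(O(s))$ solutions.
\end{lem}
\begin{proof}
Let $v\notin S_N$. If $|w|_v\ne1$, then all the $|\zeta^jw-1|_v$ are equal. If $|w|_v=1$, then the algebraic integers $y\pm\sqrt k$ have the same absolute value at $v$. Their difference $2\sqrt k$ is a $v$-adic unit, so both are $v$-adic units. Hence
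\[
\prod_{j=0}^{10}(\zeta^jw-1)=\gamma-1=\frac{2\sqrt k}{y-\sqrt k}
\]
is a $v$-adic unit, and so is each factor. As $\zeta+1$ is a unit, this proves the first assertion. The second follows from Theorem~\ref{thm:evertse}, since $u_0$ determines $w$, and hence the solution.
\end{proof}

Until the end of Lemma~\ref{lem:class}, we suppose that $K\ne\Q$ and $K \ne \Q(\sqrt{-11})$. For $j\in\F_{11}$ put
\[
\rho_j=\zeta^jw+\zeta^{-j}w^{-1}.
\]
These numbers are distinct, because $\gamma\ne\pm1$. Let $\chi$ be the quadratic character of $K$, let $\varepsilon$ be the cyclotomic character modulo $11$, and put $\psi=\chi\varepsilon$.
For $g\in\Gal(N/\Q)$ we have $g(\gamma)=\gamma^{\chi(g)}$. So $g(w)=(\zeta^{b(g)}w)^{\chi(g)}$ for some $b(g)\in\F_{11}$, and
\begin{equation}\label{eqn:affine}
g(\rho_j)=\rho_{\psi(g)j+b(g)} .
\end{equation}
In particular, the field $L=\Q(\rho_1)$ has degree at most $11$. We take $T=S_L$, so that $t\le 11(s+1)$.

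\begin{lem}\label{lem:individual}
We have $\log (2x)\le \hh_T^{-1}\exp\left(\frac52B+O(W)\right)$.
\end{lem}
\begin{proof}
The degrees $[K(\zeta):K]=10$ and $[K(w):K]\in\{1,11\}$ are coprime. So there is an automorphism $\sigma$ of $N$ that fixes $K(w)$ and sends $\zeta$ to $\zeta^{-1}$. Put
\[
\mu=\frac{(\rho_1-2)^{11}}{\gamma+\gamma^{-1}-2}=\frac{(\zeta w-1)^{22}}{(\gamma-1)^2}=\prod_{j\ne1}\left(\frac{\zeta w-1}{\zeta^jw-1}\right)^2 .
\]
The first expression shows that $\mu\in L$. The last shows that $\mu$ is a $T$-unit with $h(\mu)\le20h(u_0)+O(1)$. The middle one shows that $u=\mu/\sigma(\mu)$ equals $u_0^{22}$.

Suppose that $h(u_0)$ is large. Then $u\ne1$. We have $\ell_v(u)\ge\ell_v(u_0)$ at finite places, and $\ell_v(u)\ge\ell_v(u_0)-O(1)$ at infinite places. As $u_0-1$ is an $S_N$-unit, \eqref{eqn:liouville} gives
\[
\sum_{v\in S_N}n_v\ell_v(u)\ge h(u_0)-O(1)\ge h(\mu)/25 .
\]
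Proposition~\ref{prop:height} now yields $22h(u_0)\le2h(\mu)\le R_T\exp(O(W))$. By \eqref{eqn:reg} we have $R_T\gg1$. So, whether or not $h(u_0)$ is large,
\[
\log(2x)\le R_T\exp(O(W)).
\]

It remains to bound $R_T$. Let $q\nmid110$ be a prime. By \eqref{eqn:unram}, the primes of $L$ above $q$ have ramification index at most $2$, and they are unramified if $q>B$. The ramification is tame, so
$\ord_q(\Disc L)\le \lfloor 11/2 \rfloor=5$. The exponents of $2$, $5$ and $11$ in $\Disc L$ are bounded. By the prime number theorem,
\[
|\Disc L| \; \ll \; \prod_{q\le B}q^5=\exp\bigl(5B+O(B/\log B)\bigr).
\]
Hence \eqref{eqn:reg} gives $\hh_TR_T\le\exp\left(\frac52B+O(W)\right)$.
\end{proof}

The size of $\cC_K$ is governed by the $11$-torsion in the class group of $K$, for which no adequate upper bound is known. The next lemma shows that the factor $\hh_T^{-1}$ in Lemma~\ref{lem:individual} compensates for this.
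Precise rank comparisons of a similar kind were obtained by Gerth \cite{Ger} for cubic fields. Schaefer and Stubley \cite{SS} obtained others for pure fields of prime degree, using Galois cohomology as we do.

\begin{lem}\label{lem:class}
If $\gamma\notin K^{*11}$, then $\#\cC_K\le\hh_T\exp(O(s))$.
\end{lem}
\begin{proof}
Let $\Q_S$ be the maximal extension of $\Q$ unramified outside $S$ and infinity. For a number field $F\subset\Q_S$ write $G_F=\Gal(\Q_S/F)$, and put $G=G_\Q$. For a finite $\F_{11}[G]$-module $M$, put
$d^i(M)=\dim H^i(G,M)$. We use two standard facts \cite[(8.3.18) and (8.7.4)]{NSW}. First, $G$ has $11$-cohomological dimension at most $2$, so $d^2$ does not increase on passing to a quotient. Secondly, Tate's Euler characteristic formula states that
\[
d^1(M)-d^2(M)=d^0(M)+\dim M-\dim M^+,
\]
where $M^+$ is the subspace fixed by a complex conjugation. Thus $0\le d^1(M)-d^2(M)\le\dim M$.

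By \eqref{eqn:unram} and Kummer theory, $\cC_K$ injects into $H^1(G_K,\F_{11}(\varepsilon))$. By Shapiro's lemma, this group is isomorphic to
\[
H^1(G,\F_{11}(\varepsilon))\oplus H^1(G,\F_{11}(\psi)).
\]
The first summand is the subgroup of $\Q^*/\Q^{*11}$ generated by $S$. Therefore
\begin{equation}\label{eqn:CK}
\#\cC_K\le11^{s+d^1(\F_{11}(\psi))}.
\end{equation}

Now let $M$ be the module of $\F_{11}$-valued functions on the set of the $\rho_j$. We regard these as polynomials in $j$ of degree at most $10$. By \eqref{eqn:affine}, the polynomials of degree at most $i$ form a submodule $M_i$,
and $G$ acts on $M_i/M_{i-1}$ through $\psi^{-i}$. Since $\psi^{10}=1$, we have $M_9/M_8\cong\F_{11}(\psi)$. Hence
\begin{equation}\label{eqn:chain}
d^1(\F_{11}(\psi))\le d^2(\F_{11}(\psi))+1\le d^2(M_9)+1\le d^1(M_9)+1\le d^1(M)+2 .
\end{equation}
The last step uses the long exact sequence and the fact that $M/M_9$ has dimension $1$.

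As $\gamma\notin K^{*11}$, the group $\Gal(N/K(\zeta))$ has order $11$, and permutes the $\rho_j$ transitively. So $M$ is induced from the trivial $G_L$-module, and $H^1(G,M)\cong\Hom(G_L,\F_{11})$.
By class field theory, the homomorphisms that vanish on the decomposition groups at all prime ideals in $T$ are characters of the $T$-class group, so there are at most $\hh_T$ of them. The restriction of a homomorphism to the decomposition group at $\fp$ is a character of
$L_\fp^*/L_\fp^{*11}$, and this group has bounded order. Thus $11^{d^1(M)}\le\hh_T\exp(O(s))$. Combining this with \eqref{eqn:CK} and \eqref{eqn:chain} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eleven}]
There are at most $2^{s+1}$ fields $K$, so it suffices to bound the contribution of each. Recall that every class contains at most $\exp(O(s))$ solutions.

Suppose first that $K=\Q$ or $\Q(\sqrt{-11})$. The valuations of $\gamma$ away from $2$ and $5$ are divisible by $11$, so $\#\cC_K\ll1$. By \eqref{eqn:unram} we have $|\Disc N|\ll1$. Apply Proposition~\ref{prop:height} and the remark after it, with
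$L=N$, $T=S_N$ and $\mu=u_0$. Together with \eqref{eqn:reg}, this gives $h(u_0)\le\exp(O(W))$. So $K$ contributes at most $\exp(O(W))$.

For any other $K$, the class with $\gamma\in K^{*11}$ contributes at most $\exp\left(\frac52B+O(W)\right)$, by Lemma~\ref{lem:individual}. By Lemmas~\ref{lem:individual} and~\ref{lem:class}, every solution in one of the remaining classes satisfies
\[
\log(2x)\le\frac{1}{\#\cC_K}\exp\left(\tfrac52B+O(W)\right).
\]
There are at most $\#\cC_K\cdot\exp(O(s))$ such solutions, and the proposition follows.
\end{proof}

\section{On the prime divisors of $\tau(p^{m-1})$ for $m\ge6$}\label{sec:large}

Since $B$ is large, Theorem~\ref{thm:stewart} shows that
\begin{equation}\label{eqn:msmall}
\tau(p)\ne0 \ \text{ and } \ P(\tau(p^{m-1}))\le B \qquad\Longrightarrow\qquad m\le B/(\log B)^2 .
\end{equation}
For $m\ge3$, let $\cP_m$ be the set of primes $p>B$ with $\tau(p)\ne0$ and $P(\tau(p^{m-1}))\le B$. If $p\in\cP_m$, then $p\nmid\tau(p)$ by \eqref{eqn:taulucas}. In the notation of Section~\ref{sec:lucas}, we then have
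$x=p^{11}$, $y=\tau(p)^2$ and $U_m=\tau(p^{m-1})$. In particular, $\cP_m\subseteq\cP_k$ whenever $k\ge3$ divides $m$.

\begin{prop}\label{prop:large}
Uniformly for $m\ge6$, we have $\sum_{p\in\cP_m}\log p\le\exp(O(W))$.
\end{prop}
\begin{proof}
Passing to a divisor, we may suppose that $m\in\{6,8,9,10,15,25\}$ or that $m\ge7$ is prime. By \eqref{eqn:msmall} we may also suppose that $m\log B\le W$. Let $L=\Q(\zeta_m+\zeta_m^{-1})$. This field has degree $D\le m/2$,
and $|\Disc L|\le m^m$. The numbers $\lambda_1$, $\lambda_2$, $\lambda_3$ of \eqref{eqn:factor} are distinct and have height at most $\log4$. Moreover, every non-zero difference
\[
\lambda_i-\lambda_j=\zeta_m^{-i}(1-\zeta_m^{i+j})(1-\zeta_m^{i-j})
\]
divides $m^2$. For $p\in\cP_m$ put
\[
u=\frac{(\lambda_1-\lambda_3)(y-\lambda_2x)}{(\lambda_1-\lambda_2)(y-\lambda_3x)}, \qquad\text{so that}\qquad
1-u=\frac{(\lambda_3-\lambda_2)(y-\lambda_1x)}{(\lambda_1-\lambda_2)(y-\lambda_3x)} .
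\]
Then $u$ determines $y/x$, and hence $p$. Also $\log p\le h(u)+O(1)$.

We claim that $u$ and $1-u$ are $T$-units for a set $T\subseteq S_L$ with
\begin{equation}\label{eqn:t}
t\log(D\log B)\ll W,
\end{equation}
and that at most $\exp(O(W))$ different sets $T$ are needed as $p$ ranges over $\cP_m$. If $m$ is composite, then $m \le 25$, and by \eqref{eqn:factor} we can take $T=S_L$.

Suppose that $m$ is prime. Let $T$ consist of the infinite places, the unique prime ideal above $m$, and the prime ideals dividing $y-\lambda_jx$ for $j=1,2,3$. By \eqref{eqn:factor} and Lemma~\ref{lem:psi}, every prime ideal in $T$ lies above $m$ or above a prime
$q\le B$ with $q\equiv\pm1\pmod m$. For given $j$ and $q \ne m$, at most one prime ideal above $q$ divides $y-\lambda_jx$. Indeed, otherwise one prime ideal above $q$ would divide two distinct conjugates of $y-\lambda_jx$. It would then divide $m^2x$, and so both $x$ and $y$.

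Let $s_m$ be the number of primes $q\le B$ with $q\equiv\pm1\pmod m$. We have shown that $t\le m+3s_m$, and that there are at most $m^{3s_m}$ possibilities for $T$. Now $s_m\le\min\{s,\,2(B+1)/m\}$. Using the first bound if $m\le\log B$, and the second otherwise,
we get $s_m\log (m \log B)\ll W$. As $m \log B \le W$, the claim follows.

By \eqref{eqn:reg} and \eqref{eqn:t}, we have $R_T\le m^{O(m)}(D\log B)^t\le\exp(O(W))$. Proposition~\ref{prop:height} and the remark after it give $h(u)\le\exp(O(W))$. By Theorem~\ref{thm:evertse}, each $T$ accounts for at most $\exp(O(W))$ values of $u$.
So $\#\cP_m$ and the numbers $\log p$ with $p\in\cP_m$ are all at most $\exp(O(W))$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:odd}, \ref{thm:powerful} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eqn:msmall}, every exponent $e$ that occurs in $\Sigma_2(B)$ is less than $B$. So the primes $p\le B$ contribute at most $B^3\log B$. By Proposition~\ref{prop:large}, the terms with $p>B$ and $e\ge5$ contribute at most
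$B^2\exp(O(W))$. This proves the bound for $\Sigma_5(B)$.

There remain the terms with $e\in\{2,3,4\}$ and $p\in\cP_{e+1}$. From \eqref{eqn:hecke} we obtain the identities
\begin{gather*}
\tau(p^2)=\tau(p)^2-p^{11}, \qquad \tau(p^3)=\tau(p)\left(\tau(p)^2-2p^{11}\right),\\
4\tau(p^4)=\left(2\tau(p)^2-3p^{11}\right)^2-5(p^2)^{11},
\end{gather*}
which also underlie the computations in \cite{BGPS}. These values are non-zero, and $p\nmid2\tau(p)$. We therefore get solutions in the sense of Section~\ref{sec:eleven}, with
\[
(a,x,y)=(1,p,|\tau(p)|), \qquad (2,p,|\tau(p)|), \qquad (5,p^2,|2\tau(p)^2-3p^{11}|),
\]
respectively. By Proposition~\ref{prop:eleven}, these terms contribute at most $\exp\left(\frac52B+O(W)\right)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:odd} and \ref{thm:powerful}]
Let $n$ be $k$-full, where $k=2$ or $5$, and suppose $\tau(p)\ne0$ for all $p\mid n$. Then $\tau(n)\ne0$ by \eqref{eqn:taulucas}. Put $B=\max\{B_0,P(\tau(n))\}$. If $p^e\,\|\,n$, then $\tau(p^e)\mid\tau(n)$. Therefore
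\[
\log n\le\Sigma_k(B).
\]
For large $n$, Theorem~\ref{thm:main} forces $B$ to be large, and in particular $B=P(\tau(n))$.

If $k=2$, we obtain $\log_2n\le\frac52B+cW$. Either $B\ge\log_2n$, or else $W\le\log_2n\log_4n/\log_3n$. In both cases \eqref{eqn:new} follows. If $k=5$, we obtain $\log_2n\le cW$. Hence $B\ge\log_2n$, and
\[
B\ge\frac{\log_2n}{c}\cdot\frac{\log B}{\log\log B}\ge\frac{\log_2n\,\log_3n}{c\,\log_4n},
\]
which is \eqref{eqn:new5}. Finally, if $\tau(n)$ is odd then $n$ is a square, so Theorem~\ref{thm:odd} follows from \eqref{eqn:new}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rad}]
Again put $B=\max\{B_0,P(\tau(n))\}$. Suppose that $p^e\,\|\,n$ and $\tau(p)=0$. Since $\tau(n)\ne0$, the recursion \eqref{eqn:hecke} shows that $e$ is even and $p\mid\tau(n)$. So $p\le B$. It follows that
$\log\Rad(n)\le B\log B+\Sigma_2(B)$, and we conclude as before.
\end{proof}

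\section{Concluding remarks}\label{sec:remarks}

We have not proved that $P(\tau(n))/\log\log n$ tends to infinity over all powerful $n$ satisfying the hypothesis of Theorem~\ref{thm:powerful}. By Theorem~\ref{thm:main}, the only obstacle is the exponents $2$, $3$ and $4$.
The worst case for our method arises when $\tau(p^2)$ is the product of almost all the primes up to $B$. The field $L$ of Section~\ref{sec:eleven} then has discriminant of size about $e^{5B}$, and our bound for $\log p$ is essentially the square root of this.
The same square root of a discriminant appears in Pasten's bound $\log |x|\ll_\epsilon|k|^{1/2+\epsilon}$ for Mordell's equation $y^2=x^3+k$ \cite{PaTM}. Our methods also say nothing about $P(\tau(p))$.

We end with a heuristic, which is not a proof. It suggests that a power of $\log\log n$ is the correct order of magnitude for a bound valid for all $n$. Fix $A>11$. A random integer of size $X^{11}$ has no prime factor above $(\log X)^A$ with probability $X^{-11/A+o(1)}$.
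One therefore expects $X^{1-11/A+o(1)}$ odd primes $p\le X$ with $P(\tau(p^2))\le(\log X)^A$. If $n$ is the product of their squares, then $\tau(n)$ is odd and $P(\tau(n))\ll_A(\log\log n)^A$. On this model,
the exponent of $\log\log n$ in Theorem~\ref{thm:odd} cannot be raised beyond $11$.

\end{document}
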